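\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Tv}{\mathrm{T}^v}
\newcommand{\Th}{\mathrm{T}^h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The canonical spinor and generalized Killing spinors]
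{The canonical spinor of a $3$-Sasakian manifold and the rigidity of
generalized Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C27, 53C29}

\begin{abstract}
The canonical $\G_2$-structure of a $7$-dimensional $3$-Sasakian manifold is
cocalibrated, so its spinor is a generalized Killing spinor, but it is not a
Killing spinor. We prove a converse: a cocalibrated Einstein $\G_2$-structure
of positive scalar curvature whose Weyl tensor takes values in
$\mathfrak{g}_2$ is nearly parallel or canonical. We classify the generalized
Killing spinors on all round spheres of dimension at least four; the canonical
spinors of $S^7$ are the only ones that are not Killing. Finally, on a complete
manifold with a real Killing spinor, every generalized Killing spinor is
Killing unless the dimension is $3$, $6$ or $7$. All three exceptions occur.
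\end{abstract}
\maketitle

\section{Introduction}\noindent
Complete, simply-connected manifolds with a real Killing spinor were described
by B\"ar \cite{Bar}. They are round spheres, Sasaki--Einstein manifolds
(including the $3$-Sasakian ones), nearly K\"ahler $6$-manifolds or nearly
parallel $\G_2$-manifolds. If the Killing number is replaced by a symmetric
endomorphism field, one obtains the generalized Killing spinors. In dimension
seven, these are the spinors of cocalibrated $\G_2$-structures \cite{ACFH}.
Agricola and Friedrich \cite{AF} found such a structure on every
$7$-dimensional $3$-Sasakian manifold, the \emph{canonical $\G_2$-structure}.
Its spinor $\Psi_0$ has the two eigenvalues $1/2$ and $-3/2$, and it generates
the three Killing spinors. The construction was extended to
$3$-$(\alpha,\delta)$-Sasaki manifolds in \cite{AD}, and it appears in the
classification of $\G_2$-structures with parallel torsion \cite{MS3}.\\

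\noindent
It is natural to ask whether $\Psi_0$ is unique and whether it has analogues in
other dimensions. The closest earlier results are due to Moroianu and
Semmelmann \cite{MS1}, \cite{MS2}. They showed that all generalized Killing
spinors on $S^2$, $S^4$, $S^5$ and $S^8$ are Killing spinors. On the other
spheres they classified those with at most two eigenvalues, finding non-Killing
ones only on $S^3$ and $S^7$. In \cite{MS1} they expressed the expectation that
the construction of \cite{AF} would give examples on $3$-Sasakian manifolds of
higher dimension. See \cite{Im} for a recent account.\\

\noindent
We first prove a converse of the result of Agricola and Friedrich
(Theorem~\ref{converse}). It implies that every cocalibrated $\G_2$-structure
inducing the round metric of $S^7$ is nearly parallel or canonical. Next we
classify the generalized Killing spinors of $S^n$ for all $n\geq4$, locally and
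with no assumption on the eigenvalues (Theorem~\ref{spheres}). We then show
that on a complete Sasaki--Einstein manifold of dimension $n\neq3,7$ every
generalized Killing spinor is a Killing spinor (Theorem~\ref{SE}). In
particular, the expected $3$-Sasakian examples do not exist. Our main result
follows (Theorem~\ref{main}): \emph{a complete manifold with a real Killing
spinor can carry a generalized Killing spinor that is not Killing only in the
dimensions $3$, $6$ and $7$, and each of them occurs.}\\

\noindent
One question is answered only in part. On a $7$-dimensional $3$-Sasakian
manifold of non-constant curvature, we prove the uniqueness of $\Psi_0$ under
any one of three additional conditions (Theorem~\ref{unique}). We have not been
able to remove them.

\section{The curvature of a generalized Killing spinor}\noindent
Throughout, $(M^n,g)$ is a connected Einstein spin manifold with $n\geq3$ and
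$\Ric=(n-1)g$. We write $\la\,,\ra$ for the metric, for its complex bilinear
extension, and for the real scalar product of the spinor bundle $\Sigma$.
Two-forms are identified with skew-symmetric endomorphisms by
$(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$. Thus
\[
R(X,Y)\ =\ X\wedge Y+W(X,Y),
\]
where $W$ is the Weyl tensor, and the curvature of $\Sigma$ is Clifford
multiplication by $-\frac12R(X,Y)$. For a $2$-form $\alpha$ we have
$\alpha\cdot Z-Z\cdot\alpha=-2\alpha(Z)$. A spinor field $\Phi$ of length one
is a \emph{generalized Killing spinor} if
\[
\nabla_X\Phi\ =\ \tfrac12\,AX\cdot\Phi
\]
for a symmetric endomorphism field $A$. The Killing spinors are those with
$A=\pm\Id$. Put
\begin{gather*}
h=\tr A,\qquad B(X,Y)=(\nabla_XA)Y-(\nabla_YA)X,\\
R'(X,Y)=R(X,Y)-AX\wedge AY,\qquad \Ric'=(n-1)\Id-hA+A^2 .
\end{gather*}
The tensor $\Ric'$ is the Ricci contraction of $R'$. A second differentiation
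gives
\begin{equation}\label{curv}
R'(X,Y)\cdot\Phi+B(X,Y)\cdot\Phi\ =\ 0 .
\end{equation}

\noindent
We adjoin a unit vector $\nu$ and equip $\mathcal{T}=TM\oplus\R\nu$ with the
metric connection $\nabla^A_X=\nabla_X+AX\wedge\nu$. If $X\wedge\nu$ acts on
$\Sigma$ as $X$ does, then $\Sigma$ is a (half-)spinor bundle of $\mathcal{T}$
and $\Phi$ is $\nabla^A$-parallel. The curvature of $\nabla^A$ is
\[
K(X,Y)\ =\ R'(X,Y)+B(X,Y)\wedge\nu .
\]
The next lemma is a pointwise version of the embedding theorem of \cite{AMM}.
Compare also \cite[\S3]{MS1} and \cite{FL}.

\begin{lem}\label{K}
The formula $\la K(X,\nu)\nu,Y\ra=-\la\Ric'X,Y\ra$ extends $K$ to a Ricci-flat
algebraic curvature tensor on $\mathcal{T}$, all of whose values annihilate
$\Phi$. The eigenvalues $t_i$ of $A$ satisfy
\begin{equation}\label{scal}
\sum_{i<j}(t_it_j-1)\ =\ 0 .
\end{equation}
In particular, if $A=\pm\Id$ on a hyperplane, then $A=\pm\Id$.
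\end{lem}
\begin{proof}
Since $A$ is symmetric, the cyclic sum of $\la B(X,Y),Z\ra$ vanishes. Hence the
extension is an algebraic curvature tensor. Every such tensor satisfies
\begin{equation}\label{ricci}
\sum_\alpha e_\alpha\cdot K(V,e_\alpha)\ =\ \Ric^K(V)
\end{equation}
in the Clifford algebra of $\mathcal{T}$. For $X\in TM$ we have
$\Ric^K(X)=\rho\nu$ by construction. Then \eqref{curv} and \eqref{ricci} give
$K(X,\nu)\cdot\Phi=\rho\Phi$. Two-forms act skew-symmetrically, so $\rho=0$ and
$K(X,\nu)\cdot\Phi=0$. Now \eqref{ricci} gives $\Ric^K(\nu)=0$. Therefore
$\tr\Ric'=0$, which is \eqref{scal}.
\end{proof}

\noindent
Define two $3$-forms $\omega_\Phi$, $\gamma$ and a product $\times$ by
\[
\omega_\Phi(X,Y,Z)=\la X\times Y,Z\ra=\la(X\wedge Y)\cdot\Phi,Z\cdot\Phi\ra,
\qquad
\gamma(X,Y,Z)=\sum_{\mathrm{cyc}}\la W(X,Y)\cdot\Phi,Z\cdot\Phi\ra .
\]
We pair \eqref{curv} with $Z\cdot\Phi$ and take the cyclic sum. The derivatives
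of $A$ cancel, and in an orthonormal eigenbasis of $A$ we obtain
\begin{equation}\label{bianchi}
\gamma(e_i,e_j,e_k)\ =\ (t_it_j+t_jt_k+t_kt_i-3)\,\omega_\Phi(e_i,e_j,e_k).
\end{equation}
For $n=7$ this is a consequence of the $\G_2$-Bianchi identity of \cite{Ka}.
The factor on the right is best described by the Cayley transform
\[
u(t)\ =\ \frac{t+i\sqrt3}{t-i\sqrt3},\qquad t\in\R,
\]
which is injective and omits the value $1$. Multiplying out, one finds
\begin{equation}\label{cayley}
rs+st+tr=3\iff u(r)u(s)u(t)=1,\qquad u(s)=-u(t)\iff st=-3 .
\end{equation}

\section{A characterization of the canonical $\G_2$-structure}\noindent
In this section and the next one, $n=7$, spinors are real and $M$ is
simply-connected. Completeness is not needed. The $\G_2$-structures inducing
$g$ are the forms $\pm\omega_\Phi$ with $|\Phi|=1$. Such a structure is
cocalibrated exactly if $\Phi$ is a generalized Killing spinor, and nearly
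parallel exactly if $\Phi$ is a Killing spinor \cite{ACFH}. The algebra
$\mathfrak{g}_2$ is the annihilator of $\Phi$, and
$(X\wedge Y)\cdot\Phi=(X\times Y)\cdot\Phi$.

A $3$-Sasakian structure consists of three orthonormal Sasakian Killing fields
$\xi_a$ with $[\xi_1,\xi_2]=2\xi_3$ and its cyclic permutations \cite{BG}. Let
$\eta_a$ be the dual forms, $\Tv$ the span of the $\xi_a$, and $\Th$ its
orthogonal complement. The canonical $\G_2$-structure is
\begin{equation}\label{omega}
\omega\ =\ \tfrac12\sum_{a=1}^3\eta_a\wedge d\eta_a+4\,\eta_{123}.
\end{equation}
We use the following results of \cite{AF}. The spinor $\Psi_0$ of $\omega$ is a
generalized Killing spinor with $A=\Id$ on $\Tv$ and $A=-3\,\Id$ on $\Th$. The
spinors $\Psi_a=\xi_a\cdot\Psi_0$ are Killing spinors with $A=\Id$.

\begin{lem}\label{seven}
At a point where $\gamma=0$, either $A=\pm\Id$, or $\pm A$ is $\Id$ on an
associative $3$-plane $E$ and $-3\,\Id$ on $E^\perp$.
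\end{lem}
\begin{proof}
By \eqref{bianchi} and \eqref{cayley}, the complex symmetric matrix $Q=u(A)$
preserves $\omega_\Phi$. The $7$-form
$(X\lrcorner\,\omega_\Phi)\wedge(Y\lrcorner\,\omega_\Phi)\wedge\omega_\Phi$ is
a fixed non-zero multiple of $\la X,Y\ra\,\mathrm{vol}$. Hence
$\det Q\,\la QX,QY\ra=\la X,Y\ra$, and $Q^2$ is a scalar. So $Q=u_0\rho$, where
$|u_0|=1$ and $\rho$ is a real symmetric involution. The equation
$u_0^3\,\rho^*\omega_\Phi=\omega_\Phi$ shows that $u_0^3=\pm1$. Changing the
signs of both factors if necessary, we get $u_0^3=1$ and $\rho\in\G_2$.

An involution in $\G_2$ is the identity or the reflection in an associative
$3$-plane. In particular $u_0$ is an eigenvalue of $Q$, so $u_0\neq1$. The
claim follows from $u(\pm1)=e^{\pm2\pi i/3}=-u(\mp3)$.
\end{proof}

\begin{thm}\label{converse}
Let $\omega_\Phi$ be a cocalibrated $\G_2$-structure on a simply-connected
manifold whose metric is Einstein with scalar curvature $42$. The Weyl tensor
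takes values in $\mathfrak{g}_2$ if and only if $\omega_\Phi$ is nearly
parallel or, up to sign, the canonical $\G_2$-structure of a $3$-Sasakian
structure.
\end{thm}

\begin{cor}\label{S7}
Every cocalibrated $\G_2$-structure inducing the round metric on $S^7$, or on a
simply-connected domain of $S^7$, is nearly parallel or, up to sign, canonical.
\end{cor}

\begin{proof}[Proof of Theorem \ref{converse}]
By \eqref{curv}, $W$ annihilates every Killing spinor. On a $3$-Sasakian
manifold it annihilates $\xi_1$ too, hence also $\Psi_0=-\xi_1\cdot\Psi_1$.

Conversely, let $W\cdot\Phi=0$. Lemma~\ref{seven} applies at every point, and
by continuity the eigenvalues of $A$ are constant. Suppose that $\Phi$ is not
Killing. Reversing the sign of the Clifford multiplication changes the signs of
$A$ and $\omega_\Phi$. So we may assume that $A=\Id$ on an associative
subbundle $E$ and $A=-3\,\Id$ on $F=E^\perp$. Then $E\times E\subset E$,
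$E\times F\subset F$, and $F\times F$ spans $E$.

For sections $U$ of $E$ and $X$ of $F$, the definition of $B$ and \eqref{curv}
give
\[
4(\nabla_XU)_F+4(\nabla_UX)_E\ =\ B(X,U)\ =\ -4\,X\times U .
\]
Thus $E$ is totally geodesic and $(\nabla_XU)_F=-X\times U$. As in
\cite[\S4]{MS2}, we now apply the Killing connection to $U\cdot\Phi$:
\begin{equation}\label{parallel}
\big(\nabla_Z-\tfrac12Z\cdot\big)(U\cdot\Phi)\ =\
\begin{cases}(\nabla_ZU-Z\times U)\cdot\Phi,& Z\in E,\\
(\nabla_ZU+Z\times U)\cdot\Phi,& Z\in F.\end{cases}
\end{equation}
Hence this connection preserves $E\cdot\Phi$. Its curvature maps $U\cdot\Phi$
to $(W(Z,Z')U)\cdot\Phi$, so the values of $W$ preserve $E$ and $F$.

Let $U,U'\in E$ and $X,X'\in F$. The curvature symmetries now give $W(U,X)=0$,
$W(X,X')U=0$ and $W(U,U')X=0$. An element of $\mathfrak{g}_2$ that vanishes on
$F$ vanishes on $F\times F$ as well, so $W(U,U')=0$. Therefore all values of
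$W$ vanish on $E$, and $E\cdot\Phi$ is flat.

Choose an orthonormal frame $\xi_1,\xi_2,\xi_3=\xi_1\times\xi_2$ of $E$ such
that the spinors $\xi_a\cdot\Phi$ are parallel for the Killing connection. By
\eqref{parallel},
\[
\nabla_Z\xi_a=Z\times\xi_a\quad(Z\in E),\qquad
\nabla_Z\xi_a=-Z\times\xi_a\quad(Z\in F).
\]
So the $\xi_a$ are unit Killing fields with $[\xi_1,\xi_2]=2\xi_3$ and its
cyclic permutations. They are Sasakian, because
$R(Z,Z')\xi_a=(Z\wedge Z')\xi_a$. Finally, $d\eta_a$ equals
$-2\,\xi_a\lrcorner\,\omega_\Phi$ on $E$ and $2\,\xi_a\lrcorner\,\omega_\Phi$
on $F$, and has no mixed part. This gives
$\sum\eta_a\wedge d\eta_a=2\omega_\Phi-8\eta_{123}$, which is \eqref{omega}.
\end{proof}

\section{Cocalibrated $\G_2$-structures of a $3$-Sasakian metric}\noindent
Let $M^7$ be $3$-Sasakian. The spinor bundle splits into
\[
\Sigma^+=\Lin(\Psi_0,\Psi_1,\Psi_2,\Psi_3),\qquad\Sigma^-=\Th\cdot\Psi_0,
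\]
and $\xi_1\cdot\xi_2\cdot\xi_3=\mp1$ on $\Sigma^\pm$. Vertical vectors preserve
these subbundles and horizontal vectors exchange them. The tensor $W$ vanishes
if one of its arguments is vertical. Its values annihilate $\Sigma^+$, so they
lie in the subalgebra $\su(2)\subset\Lambda^2\Th$ whose non-zero elements are
invertible on $\Th$ and on $\Sigma^-$. We split a generalized Killing spinor as
$\Phi=\Phi_++\Phi_-$.

\begin{lem}\label{gamma}
\begin{enumerate}
\item[]
\item At any point, $\gamma=0$ if and only if $W\cdot\Phi=0$.
\item Clifford multiplication by $\gamma$ annihilates $\Phi$ and has rank at
most three.
\item The spinor $\Phi_+$ does not vanish on any non-empty open set.
\end{enumerate}
\end{lem}
\begin{proof}
For horizontal $X,Y,Z$ we have
$\la W(X,Y)\cdot\Phi,Z\cdot\Phi\ra=2\la\Phi_-,(W(X,Y)Z)\cdot\Phi_+\ra$, and the
cyclic sum of this expression is zero. Therefore
\[
\gamma=\sum_a\eta_a\wedge\gamma_a,\qquad
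\gamma_a(X,Y)=\la W(X,Y)\cdot\Phi_-,\xi_a\cdot\Phi_-\ra .
\]
If $\Phi_-\neq0$, the spinors $\xi_a\cdot\Phi_-$ span the orthogonal complement
of $\Phi_-$ in $\Sigma^-$. This proves (1).

Each $\gamma_a$ is a linear combination of values of $W$, so
$\gamma\cdot\Sigma^+=0$. By \eqref{bianchi},
\[
\gamma\ =\ \sum_{i<j}(t_it_j-1)\,e_i\wedge e_j\wedge(e_i\times e_j).
\]
Each of the forms $e_i\wedge e_j\wedge(e_i\times e_j)$ maps $\Phi$ to $-\Phi$,
so $\gamma\cdot\Phi=0$ by \eqref{scal}. If $\gamma\neq0$, then $\Phi_-\neq0$
and the kernel has dimension at least five. This proves (2).

Suppose that $\Phi_+=0$ on an open set. There we can write
$\Psi_j=X_j\cdot\Phi$ with an orthonormal frame $X_0,\dots,X_3$ of $\Th$.
Differentiating $\la\Phi,\Psi_j\ra=0$ gives $AX_0=-3X_0$ and $AX_a=X_a$ for
$a=1,2,3$. Thus $A$ preserves $\Tv$. By \eqref{scal}, its vertical eigenvalues
satisfy $t_1t_2+t_2t_3+t_3t_1=27$. But $\gamma(\xi_1,\xi_2,\xi_3)=0$ and
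$\omega_\Phi(\xi_1,\xi_2,\xi_3)=-1$, so this sum is $3$ by \eqref{bianchi}.
This contradiction proves (3).
\end{proof}

\begin{thm}\label{unique}
Let $\Phi$ be a generalized Killing spinor on a simply-connected
$7$-dimensional $3$-Sasakian manifold that does not have constant curvature.
The following are equivalent:
\begin{enumerate}
\item $\Phi$ is a Killing spinor or $\Phi=\pm\Psi_0$;
\item $\Tv$ is associative for $\omega_\Phi$;
\item $A$ preserves $\Tv$;
\item $A$ has at most two distinct eigenvalues at each point.
\end{enumerate}
\end{thm}
\begin{proof}
Einstein metrics are real analytic \cite{Be}, so $W\neq0$ on a dense set. Hence
$W\cdot\Phi\equiv0$ is equivalent to $\Phi_-\equiv0$. Since
$\omega_\Phi(\xi_1,\xi_2,\xi_3)=|\Phi_+|^2-|\Phi_-|^2$, Lemma~\ref{gamma}(3)
shows that this is equivalent to (2). Clearly (1) implies (3), (4) and
$W\cdot\Phi=0$.

If $W\cdot\Phi=0$ and $\Phi$ is not Killing, then $\pm\omega_\Phi$ is canonical
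for some $3$-Sasakian structure, by Theorem~\ref{converse}. The vertical bundle
of that structure is the common kernel of the values of $W$ on a dense set, so
it is $\Tv$. The $\Tv\otimes\Lambda^2\Th$-part of \eqref{omega} does not depend
on the choice of an orthonormal frame of $\Tv$. The sign of the remaining term
is fixed by the definiteness of the induced metric. Thus
$\omega_\Phi=\pm\omega$, and (1) holds. It remains to deduce $W\cdot\Phi=0$
from (3) and from (4).

Assume (3). By Lemma~\ref{gamma}(3) it suffices to work on the open set where
$\Phi_+$ and $\Phi_-$ are both non-zero. Covariant derivatives in vertical
directions preserve $\Tv$ and $\Th$. So for an orthonormal eigenbasis
$\xi,\xi',\xi''$ of $\Tv$, with eigenvalues $t,t',t''$, the vector
$B(\xi,\xi')$ is vertical. By \eqref{curv},
\[
B(\xi,\xi')\cdot(\Phi_++\Phi_-)\ =\ \pm(tt'-1)\,\xi''\cdot(\Phi_+-\Phi_-).
\]
Comparing components gives $tt'=1$. The same holds for the other two pairs, so
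$A=\eps\,\Id$ on $\Tv$ with $\eps=\pm1$. Let $X$ be a horizontal eigenvector
with eigenvalue $s\neq\eps$. For every vertical $\xi$, the vector
\[
(\eps s-1)\,X\times\xi\ =\ B(X,\xi)\ =\ (\eps-A)\nabla_X\xi-(\nabla_\xi A)X
\]
is horizontal. Hence
$0=\omega_\Phi(\xi,\xi',X)=\pm2\la\xi''\cdot\Phi_+,X\cdot\Phi_-\ra$, and
likewise for the other pairs. This means $X\cdot\Phi_-\in\R\,\Phi_+$, which
leaves only one line for $X$. By Lemma~\ref{K}, $A=\eps\,\Id$ on our open set,
and so $W\cdot\Phi=0$ there.

Assume (4), and suppose that $\gamma\neq0$ at some point. Then $A$ is not a
scalar, by \eqref{scal} and \eqref{bianchi}. Let $E$ be the eigenspace of
dimension $k\leq3$. By \eqref{bianchi}, the stabilizer of $E$ in $\G_2$ fixes
$\gamma$. If $k=1$ or $k=3$, it contains a group $\SO(3)\subset\SU(3)$ acting
on $\R^7$ as $\R\oplus\R^3\oplus\R^3$. For $k=3$ this is seen by choosing a
unit vector $N$ orthogonal to $E$ and $E\times E$; then $E$ is Lagrangian in
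$N^\perp=\C^3$. By Lemma~\ref{gamma}(2), the image of $\gamma$ in
$\Phi^\perp\cong\R^7$ is an irreducible $\SO(3)$-module. So the symmetric
operator $\gamma$ acts on its image as a non-zero scalar. This is impossible,
since $3$-forms act with trace zero.

If $k=2$, choose a standard $\G_2$-basis with $E=\Lin(e_1,e_2)$ and
$e_3=e_1\times e_2$. Let $a$ and $b$ be the eigenvalues on $E$ and $E^\perp$.
In $\gamma$, the seven monomials of $\omega_\Phi$ have the coefficients
\[
c_0=a^2+2ab-3\ \ \text{(once)},\qquad c_1=b^2+2ab-3\ \ \text{(four times)},
\qquad c_2=3b^2-3\ \ \text{(twice)}.
\]
Every monomial maps $\Phi$ to $-\Phi$, so $c_0+4c_1+2c_2=0$. On the four
spinors $e_4\cdot\Phi,\dots,e_7\cdot\Phi$, the form $\gamma$ then acts by
$-2(2c_1+c_2)$. This number vanishes by the rank bound. Thus $a^2+2ab=3$ and
$5b^2+4ab=9$, whence $(a-b)(3a+5b)=0$. As $a\neq b$, we get $a=-5b/3$ and
$a^2+2ab\leq0$, a contradiction. So $\gamma=0$, and Lemma~\ref{gamma}(1)
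finishes the proof.
\end{proof}

\section{Generalized Killing spinors on spheres}\noindent
We return to arbitrary dimension. Outside the dimensions $3$ and $7$, equation
\eqref{curv} determines $A$ at any single point where $W$ vanishes.

\begin{prop}\label{point}
Let $n\geq4$ and $n\neq7$. At a point where $W=0$, we have $A=\pm\Id$.
\end{prop}
\begin{proof}
Call two orthonormal eigenvectors $X,Y$ with eigenvalues $s,t$ \emph{linked} if
$st\neq1$. For such a pair, \eqref{curv} gives
\[
X\cdot Y\cdot\Phi\ =\ (X\times Y)\cdot\Phi .
\]
So $X\times Y$ is a unit vector orthogonal to $X$ and $Y$. By \eqref{bianchi}
and \eqref{cayley} it is an eigenvector. For fixed $X$, orthonormal vectors $Y$
linked to $X$ have orthonormal products $X\times Y$.

Call an $A$-invariant $3$-plane $E$ \emph{special} if its volume element maps
$\Phi$ to $\pm\Phi$. The eigenvalues on such a plane satisfy
$u(t_1)u(t_2)u(t_3)=1$. A linked pair and its product span a special plane. The
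volume element of $E$ commutes with $E$ and anticommutes with $E^\perp$.
Applying it to the displayed equation, we obtain for a special plane $E$ and a
linked pair $X,Y$:
\begin{equation}\label{rule}
X,Y\in E^\perp\ \Rightarrow\ X\times Y\in E,\qquad
X\in E,\ Y\in E^\perp\ \Rightarrow\ X\times Y\in E^\perp .
\end{equation}
By \eqref{cayley} we also have
\begin{equation}\label{inverse}
st=1\ \text{ and }\ u(s)^2=u(t)^2\quad\Rightarrow\quad s=t=\pm1 .
\end{equation}

Suppose that $A\neq\pm\Id$. Then there is a linked pair, and it lies in a
special plane $E$. The eigenvalues $t_1,t_2,t_3$ on $E$ satisfy
$t_1t_2+t_2t_3+t_3t_1=3$. They are not all equal, since they would then be
$\pm1$. Hence $|t_1+t_2+t_3|>3$.

If $n=4$, then by \eqref{rule} the vector spanning $E^\perp$ is linked to no
vector of $E$. This forces $t_1=t_2=t_3$, a contradiction. Let $n\geq5$. If
$E^\perp$ contains no linked pair, then $|\tr A|_{E^\perp}|\geq n-3$, whereas
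\eqref{scal} reads $(t_1+t_2+t_3)\,\tr A|_{E^\perp}=3(n-3)$. This is impossible
too.

So there is a linked pair $e_4,e_5\in E^\perp$. Complete $e_1=e_4\times e_5$ to
an eigenbasis $e_1,e_2,e_3$ of $E$. The plane $E'=\Lin(e_1,e_4,e_5)$ is
special. Fix an eigenbasis of $F=(E+E')^\perp$. Applying \eqref{rule} to $E$
and $E'$, we find the following for linked pairs:
\begin{enumerate}
\item[(a)] the product of two vectors of $F$ is $\pm e_1$;
\item[(b)] the product of $e_2$ or $e_3$ with a vector of $F$ lies in
$\Lin(e_4,e_5)$, and the same holds with $(e_2,e_3)$ and $(e_4,e_5)$ exchanged;
\item[(c)] the product of $e_2$ or $e_3$ with $e_4$ or $e_5$ lies in $F$;
\item[(d)] the product of $e_1$ with a vector of $F$ lies in $F$.
\end{enumerate}

\emph{The case $n=5$.} Here $F=0$, so (c) gives $t_2=t_3=t$ and $t_4=t_5=1/t$.
Since $E$ and $E'$ are special, $u(t)^2=u(1/t)^2$. By \eqref{inverse},
$t=\pm1$. Then $t_1=t$, a contradiction.

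\emph{The case $n=6$.} Here $F=\R e_6$, and (d) gives $t_1t_6=1$. As
$t_1,t_2,t_3$ are not all equal, we may assume that $e_2$ is linked to $e_6$.
By (b) we may change the eigenbasis $e_4,e_5$ so that $e_4=e_2\times e_6$. The
planes with indices $123$, $145$, $246$ are special. Multiplying their volume
elements shows that the plane $356$ is special too. The argument for (d),
applied to other pairs of these planes, gives $t_2t_5=t_3t_4=1$. The four
relations $u(t_i)u(t_j)u(t_k)=1$ imply
\[
u(t_1)^2=u(t_6)^2,\qquad u(t_2)^2=u(t_5)^2,\qquad u(t_3)^2=u(t_4)^2 .
\]
By \eqref{inverse}, $t_1,t_2,t_3\in\{\pm1\}$. This contradicts
$|t_1+t_2+t_3|>3$.

\emph{The case $n\geq8$.} Now $\dim F\geq3$. By (b), each of $e_2,\dots,e_5$ is
linked to at most two basis vectors of $F$. So each of $t_2,\dots,t_5$ is the
inverse of an eigenvalue on $F$. If $F$ contains no linked pair, then
$A=\pm\Id$ on $F$. This gives $t_2=t_3=\pm1$ and hence $t_1=t_2$, a
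contradiction.

So let $f,f'$ be linked basis vectors of $F$. By (a), no other basis vector of
$F$ is linked to $f$ or $f'$. Therefore $f$ and $f'$ have the same eigenvalue
$t\neq\pm1$, the other eigenvalues on $F$ equal $1/t$, and $u(t_1)u(t)^2=1$.
Thus $u(t_2)u(t_3)=u(t)^2$ with $t_2,t_3\in\{t,1/t\}$. By \eqref{inverse} and
the injectivity of $u$, we get $t_2=t_3=t$. In the same way $t_4=t_5=t$. Now
$e_2$ is linked to $f$, and by (b) their product has the eigenvalue $t$. This
gives $u(t)^3=1$, that is, $t=\pm1$, a contradiction.
\end{proof}

\noindent
We combine this with Corollary~\ref{S7}. For $n=7$, the real and imaginary
parts of a complex solution are solutions for the same $A$, so it is enough to
consider real spinors.

\begin{thm}\label{spheres}
Let $\Phi$ be a generalized Killing spinor on $S^n$, or on any simply-connected
manifold of constant curvature one, where $n\geq4$. If $n\neq7$, then $\Phi$ is
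a Killing spinor. If $n=7$ and $\Phi$ is real, then $\Phi$ is a Killing spinor
or the canonical spinor of a $3$-Sasakian structure of either orientation.
\end{thm}

\section{Generalized Killing spinors on Sasaki--Einstein manifolds}\noindent
Let $M^n$ be Sasaki--Einstein with Reeb field $\xi$, and put $D=\xi^\perp$. The
cone over $M$ is Ricci-flat and K\"ahler \cite{BG}. In our notation this means
that $\mathcal{T}$ carries a $\nabla^{\Id}$-parallel orthogonal complex
structure $J$ with $J\nu=\xi$, and that the curvature $W$ of $\nabla^{\Id}$
takes values in $\su(D)$. In particular, $W(\xi,\cdot)=0$, and $W(X,Y)=0$ if
$X,Y\in D\otimes\C$ have the same type with respect to $J$.

\begin{thm}\label{SE}
On a complete Sasaki--Einstein spin manifold of dimension $n\geq5$, $n\neq7$,
every generalized Killing spinor is a Killing spinor.
\end{thm}

\begin{cor}
A complete $3$-Sasakian manifold of dimension at least $11$ carries no
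generalized Killing spinors other than Killing spinors.
\end{cor}

\noindent
The proof occupies the rest of this section. Passing to the universal covering,
we assume that $M$ is compact and simply-connected.

\begin{lem}\label{dichotomy}
Either $\mathcal{T}$ carries a $\nabla^A$-parallel orthogonal complex structure
$I$ commuting with all values of $K$, or at each point the values of $K$
preserve an orthogonal splitting $\mathcal{T}=E_1\oplus E_2$ with
$\dim E_i\geq2$.
\end{lem}
\begin{proof}
Let $G\subset\SO(n+1)$ be the image of the identity component of the stabilizer
of $\Phi$ at a point. It contains the holonomy group of $\nabla^A$, and its
conjugacy class does not depend on the point. If $G$ preserves a complex
structure, or a splitting as in the statement, we are done. Otherwise $G$ acts
irreducibly on a subspace of dimension $d\in\{n,n+1\}$ and trivially on its
complement. By Lemma~\ref{K}, $K$ is a curvature tensor on this subspace with
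values in the Lie algebra of $G$.

We use the theorem of Simons \cite{Si}, \cite{Ol}: if a compact connected group
$G\subset\SO(d)$ is irreducible and not transitive on the unit sphere, then
every algebraic curvature tensor with values in its Lie algebra is
$G$-invariant, and hence is the curvature tensor of a symmetric space. A
Ricci-flat symmetric space is flat. So in the non-transitive case $K=0$, and
any splitting will do.

For $d\neq7,8$, the transitive groups that preserve no complex structure are
$\SO(d)$, $\Sp(d/4)\Sp(1)$ and, for $d=16$, $\Spin(9)$ \cite[7.13]{Be}. Their
Lie algebras contain the values of the curvature tensors of $S^d$,
$\mathbb{HP}^{d/4}$ and $\mathbb{OP}^2$, which are not Ricci-flat. By
\eqref{ricci}, they cannot annihilate a spinor.
\end{proof}

\begin{lem}\label{reducible}
In the second case of Lemma~\ref{dichotomy}, $A=\pm\Id$.
\end{lem}
\begin{proof}
At the given point, $K$ is the sum of Ricci-flat curvature tensors on $E_1$ and
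$E_2$. The spaces $P_i=E_i\cap TM$ are non-zero, and
$\dim P_1+\dim P_2\geq n-1$. Let $\nu_i$ be the $E_i$-component of $\nu$. For
$X\in P_i$ we have $\la\Ric'X,X\ra=-\la K(X,\nu_i)\nu_i,X\ra$. Summing over a
basis, we get
\begin{equation}\label{trace}
\tr_{P_i}\Ric'\ =\ -\la\Ric^K\nu_i,\nu_i\ra\ =\ 0 .
\end{equation}
For $X\in P_1$ and $Y\in P_2$ we have $K(X,Y)=0$, so
\[
\beta(X,Y)\ :=\ AX\wedge AY-X\wedge Y\ =\ W(X,Y)\ \in\ \su(D).
\]
We claim that $\beta=0$. Otherwise $\beta(X,Y)\neq0$ for a dense set of pairs.
A non-zero element of $\su(D)$ is not decomposable. So for these pairs
$\beta\wedge\beta=-2\,AX\wedge AY\wedge X\wedge Y$ is a non-zero $4$-form on
$D$, and $X,Y,AX,AY\in D$. It follows that $P_1\oplus P_2=D$ and $A\xi=t\xi$.
By \eqref{trace} and $\tr\Ric'=0$ we have $\la\Ric'\xi,\xi\ra=0$, so $t\neq0$.
For $X\in P_1$ and $Y\in P_2$,
\[
0\ =\ \la K(X,\xi)\xi,Y\ra\ =\ -t\la AX,Y\ra .
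\]
Hence $A$ preserves $P_1$ and $P_2$. On eigenvectors, $\beta(X,Y)$ is
decomposable and therefore zero. This proves the claim.

We may assume $\dim P_2\geq2$. For $X\in P_1$, the vector $AX$ lies in all
planes $\Lin(X,Y)$ with $0\neq Y\in P_2$, so it is a multiple of $X$. Thus
$A=t\,\Id$ on $P_1$. Then $\beta=0$ and the symmetry of $A$ give
$A=t^{-1}\Id$ on $P_2$. By \eqref{trace}, both $t$ and $t^{-1}$ are roots of
$\lambda^2-h\lambda+(n-1)$. Since $n-1\neq1$, they coincide. So $A=\pm\Id$ on a
subspace of codimension at most one, and Lemma~\ref{K} applies.
\end{proof}

\noindent
From now on we are in the first case. Put $\zeta=I\nu$ and
$D_I=\zeta^\perp\subset TM$. Let $\top$ denote the projection onto $TM$. The
superscript $(1,0)$ will always refer to $I$. Since $I$ and $J$ are parallel,
\begin{equation}\label{nabla}
\nabla_X\zeta=(IAX)^\top,\qquad\nabla_X\xi=(JX)^\top .
\end{equation}
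As $K$ is a K\"ahler curvature tensor with respect to $I$, we have
\begin{align}
W(X,Y)&=AX\wedge AY-X\wedge Y, && X,Y\in D_I^{1,0},\label{K1}\\
(IB(X,Y))^\top&=R'(X,Y)\zeta, && X,Y\in TM,\label{K2}\\
\la\Ric'X,Y\ra&=-\la R'(IX,\zeta)\zeta,IY\ra, && X,Y\in D_I .\label{K3}
\end{align}
These express $K(X,Y)=0$, $K(X,Y)I\nu=IK(X,Y)\nu$ and
$K(X,\nu)=K(IX,\zeta)$, respectively.

Suppose that $\zeta=\pm\xi$ on an open set. By \eqref{nabla}, $A\xi=t\xi$, and
$A=\mp IJ$ on $D$. Being symmetric, $A|_D$ is an involution that commutes with
$I$. Equation \eqref{K3} becomes $(h+t)A=(n+1)\Id$ on $D$. Hence $A=\pm\Id$ on
$D$, and so on $TM$.

It remains to study the open set $\Omega$ on which $c=\la\xi,\zeta\ra$
satisfies $|c|<1$. Put $s=\sqrt{1-c^2}$, and define unit vector fields on
$\Omega$ by
\[
\xi=c\zeta+sx,\qquad y=Ix,\qquad z=cx-s\zeta .
\]
Let $E=\Lin(\zeta,x,y)=\Lin(\xi,z,y)$ and $F=E^\perp\subset TM$. The bundle $F$
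is $I$-invariant and lies in $D$. With $X_0=x-iy\in D_I^{1,0}$ and
$Z_\eps=z+i\eps y$ for $\eps=\pm1$, we have
\begin{equation}\label{X0}
X_0\ =\ s\,\xi+\tfrac{c-\eps}{2}\,Z_\eps+\tfrac{c+\eps}{2}\,Z_{-\eps},
\qquad\la Z_\eps,X_0\ra=c+\eps .
\end{equation}

\begin{lem}\label{step1}
On $\Omega$ we have $A=a\,\Id$ on $F$ for a nowhere vanishing function $a$, and
the $D_I$-component of $A\xi$ is $(s/a)\,x$.
\end{lem}
\begin{proof}
Consider the linear forms $\ell=\la\cdot,\xi\ra$ and $\ell'=\la\cdot,A\xi\ra$
on $D_I^{1,0}$. Then $\ker\ell=F^{1,0}$ and $\ell(X_0)=s$. Applying \eqref{K1}
to $\xi$ gives
\begin{equation}\label{star}
\ell(X)Y-\ell(Y)X\ =\ \ell'(X)AY-\ell'(Y)AX,\qquad X,Y\in D_I^{1,0}.
\end{equation}
Let $n>5$, so that $\dim D_I^{1,0}\geq3$. Pairing \eqref{star} with arbitrary
vectors shows that, for every linear form $\theta$, the $2$-form
$\ell\wedge\theta$ is divisible by $\ell'$. Hence $\ell'=\ell/a$ for some
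$a\in\C\setminus\{0\}$. For $X=X_0$ and $Y\in F^{1,0}$, equation \eqref{star}
gives $AY=aY$. So $a$ is real, and both claims follow.

Let $n=5$, and let $Y$ span $F^{1,0}$. Here $\su(D)$ is the space of
anti-self-dual forms on $D$. By \eqref{star}, $Y\in\Lin(AX_0,AY)$, so
$Y\wedge W(X_0,Y)=0$ by \eqref{K1}. The anti-self-dual forms divisible by $Y$
are the multiples of $Z_\eps\wedge Y$ for one sign $\eps$, and
$Z_{-\eps}\wedge Y$ is self-dual. Thus
\[
W(X_0,Y)=\mu\,Z_\eps\wedge Y,\qquad AX_0\wedge AY=X'\wedge Y,\qquad
X'=X_0+\mu Z_\eps .
\]
If $\mu=0$, then $W(Z_\eps,Y)=0$ by \eqref{X0}. So $W$, a real trace-free
symmetric operator on a $3$-dimensional space, has a kernel of dimension at
least two. Then $W=0$ at this point, and $A=\pm\Id$ by
Proposition~\ref{point}.

Let $\mu\neq0$. Both $AX_0$ and $AY$ lie in $\Lin(X',Y)$, which is orthogonal
to $Y$. Writing $AY=aY+bX'$, we get
\[
0\ =\ \la AX_0,Y\ra\ =\ \la X_0,AY\ra\ =\ b\mu(c+\eps).
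\]
So $AY=aY$, and $a$ is real and non-zero. Then $A$ preserves $F$, hence
$\ell'(Y)=0$, and \eqref{star} gives $\ell'(X_0)=s/a$.
\end{proof}

\begin{lem}\label{step2}
We have $a^2=1$.
\end{lem}
\begin{proof}
Let a subscript $F$ denote the projection onto $F$. For a section $U$ of $E$,
the expression $S(V,U)=(\nabla_VU)_F$ is tensorial. By \eqref{nabla} and
$\nabla^AI=0$,
\[
S(V,\zeta)=a\,IV_F,\qquad s\,S(V,x)=(JV)_F-ca\,IV_F,\qquad S(V,y)=I\,S(V,x).
\]
In particular $S(\xi,\cdot)=0$. The endomorphism $A-a$ vanishes on $F$ and has
values in $E$. Therefore
\[
B(\xi,V)_F\ =\ \xi(a)V_F-S\big(V,(A-a)\xi\big).
\]
By Lemma~\ref{step1},
$(A-a)\xi=(\la A\xi,\zeta\ra-ac)\,\zeta+s\,\frac{1-a^2}{a}\,x$. Inserting this,
we obtain
\[
I\,B(\xi,V)_F\ =\ \big(a\la A\xi,\zeta\ra-c\big)V_F
+I\Big(\xi(a)V_F-\frac{1-a^2}{a}\,(JV)_F\Big).
\]
On the other hand, $W(\xi,V)=0$ gives
$(R'(\xi,V)\zeta)_F=(a\la A\xi,\zeta\ra-c)V_F$. By \eqref{K2},
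\[
a\,\xi(a)\,V_F\ =\ (1-a^2)\,(JV)_F\qquad\text{for all }V\in TM .
\]
Take $V=JY$ for a unit vector $Y\in F$, and pair with $Y$. This yields
$1-a^2=0$.
\end{proof}

\noindent
Fix a connected component $\Omega_0$ of $\Omega$. Conjugating $\nabla^A$, $K$
and $I$ by the reflection $\nu\mapsto-\nu$ replaces $A$ by $-A$. So we may
assume that $a=1$ on $\Omega_0$. Then $\tau=A-\Id$ vanishes on $F$, and
$\tau\xi\in\R\zeta$.

\begin{lem}\label{step3}
At a point of $\Omega_0$ with $\tau\neq0$, we have $|\tau|^2=3(n-1)^2$ and
$dc\neq0$. Moreover, $\tau x=-\eps(n-1)z$ for a sign $\eps$, and $W$, acting on
$2$-forms, has an eigenvalue of absolute value $2(n-1)/|c-\eps|$.
\end{lem}
\begin{proof}
The vector $Z=\tau X_0$ is orthogonal to $\xi$, so it lies in $\Lin_\C(z,y)$.
It is non-zero, since otherwise $\tau$ would vanish on the hyperplane $D_I$.
For $0\neq Y\in F^{1,0}$, equation \eqref{K1} reads
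\begin{equation}\label{WZ}
W(X_0,Y)\ =\ Z\wedge Y\ \in\ \su(D)\otimes\C .
\end{equation}
Therefore the plane $\Lin(Z,Y)$ is spanned by two eigenvectors of $J$, with
eigenvalues $i$ and $-i$. They are orthogonal, because $Z\wedge Y$ is
orthogonal to the K\"ahler form. So the plane is isotropic, and $Z=\mu Z_\eps$
for a sign $\eps$ and some $\mu\in\C$. The equation
$\la\tau x,y\ra=\la\tau y,x\ra$ gives $(c-\eps)\,\mathrm{Im}\,\mu=0$. Hence
$\mu$ is real, and
\[
\tau x=\mu z,\qquad\tau y=\lambda y,\qquad\lambda=-\eps\mu\neq0 .
\]
Let $p$ and $q$ be the trace and the determinant of $\tau$ on $\Lin(x,\zeta)$.
This plane contains $\xi$, so $W(x,\zeta)=0$. Equation \eqref{K3} for $X=Y=y$
and equation \eqref{scal} now read
\[
2p+(n-1)\lambda+\lambda p+q=0,\qquad (n-1)p+(n-1)\lambda+\lambda p+q=0 .
\]
Thus $p=0$. Then $q=-|\tau x|^2=-\lambda^2$, and so $\lambda=n-1$. This gives
the formulas for $|\tau|^2$ and $\tau x$. Furthermore $Ay=ny$, and by
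\eqref{nabla}
\[
\mathrm{grad}\,c\ =\ -(J\zeta)^\top-A(I\xi)^\top\ =\ s\,(Jz-n\,y)\ \neq\ 0 .
\]

Finally we show that $W(Z_{-\eps},Y)=0$. For $n=5$, the form
$Z_{-\eps}\wedge Y$ is self-dual. For $n>5$, the vector $JZ$ lies in
$\Lin(Z,Y)$ for all non-zero $Y$ in a space of dimension at least two. So $Z$
is an eigenvector of $J$, and $F$ is $J$-invariant. Then $Y$ is an eigenvector
of $J$ with the opposite eigenvalue, which is the eigenvalue of $Z_{-\eps}$. In
both cases $W(Z_{-\eps},Y)=0$. By \eqref{X0} and \eqref{WZ},
\[
W(Z_\eps,Y)\ =\ \frac{2\mu}{c-\eps}\;Z_\eps\wedge Y .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{SE}]
Suppose that $\tau\neq0$ somewhere on $\Omega_0$. By Lemma~\ref{step3} and
continuity, $\tau$ vanishes nowhere on $\Omega_0$, and $\eps$ is constant
there. Since $M$ is compact, $W$ is bounded. Hence $c$ stays away from $\eps$
on $\Omega_0$. On the boundary of $\Omega_0$ we have $c=\pm1$, so $\eps c=-1$
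there, whereas $\eps c>-1$ inside. Therefore $\eps c$ attains its maximum over
the closure of $\Omega_0$ at a point of $\Omega_0$. This contradicts
$dc\neq0$.

So $A=\pm\Id$ at every point of $\Omega$. We have already seen this for the
interior of the complement of $\Omega$. By continuity and connectedness,
$A=\Id$ or $A=-\Id$ on all of $M$.
\end{proof}

\section{The exceptional dimensions}\noindent
The canonical spinor is, up to sign, the product of the Killing spinor $\Psi_1$
with the unit Killing field $\xi_1$. The same recipe gives the example on $S^3$
in \cite{MS1}. It also works in dimension six.

\begin{prop}\label{example}
Let $n=6$ or $n=7$. Let $\Psi$ be a real spinor field of length one with
$\nabla_X\Psi=\frac12X\cdot\Psi$, and let $V$ be a unit Killing vector field
whose flow preserves $\Psi$. Then $\Phi=V\cdot\Psi$ is a generalized Killing
spinor with $\tr A=-(n+2)$. In particular, it is not a Killing spinor.
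\end{prop}
\begin{proof}
The $2$-form $N=\frac12\sum e_i\wedge\nabla_{e_i}V$ satisfies
$N\cdot X-X\cdot N=2\nabla_XV$. It commutes with $V$, since $\nabla_VV=0$. The
vanishing of the Lie derivative of $\Psi$ means that $N\cdot\Psi=\Phi$, and so
$N\cdot\Phi=-\Psi$. We have
\[
\nabla_X\Phi\ =\ \nabla_XV\cdot\Psi+\big(\la X,V\ra V-\tfrac12X\big)\cdot\Phi .
\]
The second term has the required form. For the first one, the commutator
formula gives
\[
\la\nabla_XV\cdot\Psi,Y\cdot\Phi\ra\ =\ -\la X\cdot\Psi,\nabla_YV\cdot\Phi\ra
\ =\ \la\nabla_YV\cdot\Psi,X\cdot\Phi\ra ,
\]
where the last step uses $\la\Psi,\Phi\ra=0$. It remains to see that
$\nabla_XV\cdot\Psi$ lies in $TM\cdot\Phi$. This spinor is orthogonal to
$\Phi$, which suffices for $n=7$. For $n=6$, the orthogonal complement of
$TM\cdot\Phi$ is spanned by $\Phi$ and $\mathrm{vol}\cdot\Phi$, and
\[
2\la\nabla_XV\cdot\Psi,\mathrm{vol}\cdot\Phi\ra\ =\
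\la X\cdot\Psi,\mathrm{vol}\cdot\Psi\ra-\la X\cdot\Phi,\mathrm{vol}\cdot\Phi\ra
\ =\ 0 .
\]
Finally, the Dirac operator maps $\Phi$ to
$2N\cdot\Psi+\frac{n-2}{2}\Phi=\frac{n+2}{2}\Phi$. This gives the trace.
\end{proof}

\begin{thm}\label{main}
Let $M^n$, $n\geq2$, be a complete connected Riemannian spin manifold with a
Killing spinor of non-zero real Killing number. If $n\notin\{3,6,7\}$, then
every generalized Killing spinor on $M^n$ is a Killing spinor. This conclusion
fails for some such manifold in each of the dimensions $3$, $6$ and $7$.
\end{thm}
\begin{proof}
The case $n=2$ is treated in \cite{MS1}. Let $n\geq4$ and $n\neq6,7$. After
rescaling, the universal covering is a round sphere or a Sasaki--Einstein
manifold \cite{Bar}. So Theorem~\ref{spheres} or Theorem~\ref{SE} applies.

Counterexamples for $n=3$ and $n=7$ are given in \cite{MS1} and \cite{AF}. For
$n=6$, take the nearly K\"ahler manifold $S^3\times S^3=\SU(2)^3/\Delta\SU(2)$.
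Its real Killing spinors with Killing number $\frac12$ form a line \cite{Bar},
so they are fixed by $\SU(2)^3$. A Killing field generated by the first factor
commutes with the transitive action of the other two factors. Hence it has
constant length (compare \cite{MNS}), and Proposition~\ref{example} applies.
\end{proof}

\begin{NB}
In the exceptional dimensions, our classification is complete only for $S^6$
and $S^7$. It remains open for $S^3$ (see \cite{FM}) and for general nearly
K\"ahler and nearly parallel metrics. For a $3$-Sasakian metric in dimension
seven, Theorem~\ref{unique} shows that any further generalized Killing spinor
must have at least three eigenvalues at some point and cannot preserve the
splitting $\Tv\oplus\Th$. We do not know whether such a spinor exists.
\end{NB}

\end{document}
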